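\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Dr}{\mathcal{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\rank}{rank}

\title{Rank and drift of renormalizable interval exchange maps:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\labelenumi}{$(\roman{enumi})$}
\maketitle

\begin{abstract}
Poggiaspalla, Lowenstein and Vivaldi showed that a renormalizable interval
exchange map is defined over the field generated by its scaling ratio, and
that the degree of this field is constrained by the drift vector.
We give a short proof of their theorem. The constraints come from one
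dimension count: the drift vector is represented by a skew-symmetric
matrix, whose rank is the dimension of an ideal in a field.
The Perron--Frobenius theorem is the only substantial result quoted.
\end{abstract}

\section{Introduction}

Let $\Omega=[0,1)$ be cut into intervals $\Omega_1,\ldots,\Omega_N$, called
{\it atoms\/} and numbered from left to right. (All our intervals are closed
on the left and open on the right.) An interval exchange transformation
(IET) is a bijection $E$ of $\Omega$ of the form
\[
E(x)=x+\tau_i \qquad x\in\Omega_i.
\]
We write $\Lambda$ and $\tau$ for the column vectors of the lengths
$\Lambda_i=|\Omega_i|$ and of the translations $\tau_i$.
The lengths generate an additive group $\M\subset\R$, the {\it module\/} of
$E$, and the rank $n$ of this group is the {\it rank\/} of $E$.
A basis of $\M$ identifies each $\tau_i$ with a vector $v_i\in\Z^n$.
The mean $\Dr=\sum_i\Lambda_iv_i$ is the {\it drift vector}.

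The {\it code\/} of a point $x$ lists the indices of the atoms containing
$x,Ex,E^2x,\ldots$. If $x$ belongs to an interval $J$ and first returns to
$J$ at time $r$, then the first $r$ symbols of its code form its
{\it return word}.
The map $E$ is {\it renormalizable}, with scaling ratio $\rho\in(0,1)$, if
there is a similarity $h(x)=a+\rho x$ from $\Omega$ onto a sub-interval $I$
such that, for every $j$, the points of $h(\Omega_j)$ have a common return
word $\sigma(j)$ to $I$, and
\begin{equation}\label{eq:Scaling}
E^{|\sigma(j)|}\bigl(h(x)\bigr)=h\bigl(E(x)\bigr)\qquad x\in\Omega_j.
\end{equation}
Here $|\cdot|$ is the length of a word.
We call $\sigma$ the substitution associated with $E$. Its
{\it incidence matrix\/} $M$ has as entry $M_{ij}$ the number of times $i$
occurs in $\sigma(j)$, and $\sigma$ is {\it primitive\/} if some power of $M$
has only positive entries. This is the setting of \cite[section 3.1]{PLV}.

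Renormalization is closely tied to arithmetic. Boshernitzan and Carroll
\cite{BC} found it to be the rule over quadratic fields, while Arnoux and
Yoccoz \cite{AY} built examples of every higher degree.
Poggiaspalla, Lowenstein and Vivaldi \cite{PLV} identified the drift vector
with the Sah--Arnoux--Fathi (SAF) invariant, and obtained the following
result.

\begin{theorem}[{\cite[theorem 1]{PLV}}]\label{theorem:Main}
Suppose that a uniquely ergodic IET $E$ with $N$ atoms is renormalizable
with scaling ratio $\rho$. Then its substitution is primitive,
$\beta=\rho^{-1}$ is the largest eigenvalue of the incidence matrix, and
$\rho$ is a unit of $\Z[\beta]$. The lengths of the atoms generate the field
$\Q(\rho)$, and the rank $n$ of $E$ is maximal, being equal to the degree of
$\rho$. Moreover
\begin{enumerate}
\item if $\Dr\neq0$, then $n$ is even and $n\leq N$;
\item if $\Dr=0$, then $2n\leq N$.
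\end{enumerate}
\end{theorem}

The original proof takes primitivity as known. It locates $\beta$ through
the growth of the words $\sigma^k(j)$, and $\Lambda$ through the letter
frequencies of a fixed point of $\sigma$. It then compares the spectrum of
$M$ with that of the scaling map on the lattice. Statements $(i)$ and $(ii)$
are deduced, respectively, from the pairing of the roots of a reciprocal
polynomial and from a factorization of the characteristic polynomial.

A second route goes through surfaces. An orientable pseudo-Anosov map has
zero SAF invariant precisely when the minimal polynomial of its dilatation
is not reciprocal. This was proved by Do and Schmidt \cite[theorem 1]{DoS};
see also \cite[lemma 2]{CaSc} and \cite[section 2]{Strenner}. These arguments
rest on Calta and Smillie's theory of the periodic direction field
\cite{CaSm}. To reach $(i)$ and $(ii)$ one must also suspend the IET to a
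pseudo-Anosov map, and again examine the roots of a polynomial.

The purpose of this note is to give a proof which needs no ergodic
averages, surfaces, algebraic conjugates or reciprocal polynomials.
We consider the linear map $t(u)=\sum_iu_i\tau_i$ on $\Q^N$, and the
$n$-dimensional rational subspace $U$ whose real span contains $\Lambda$.
The dimension of $t(U)$ is always even, and it vanishes exactly when the
drift does. For a renormalizable map, $t(U)$ is an ideal of the field
$\Q(\rho)$. So either $t(U)$ is the whole field, which gives $(i)$, or $U$
lies in the kernel of $t$, which gives $(ii)$.

Several ingredients are known. The two relations of proposition
\ref{proposition:Matrix} are standard (see \cite{Veech} and
\cite[section 2]{CGM}) and occur in \cite{PLV}, the second as lemma 7.
Section \ref{section:Field} keeps the idea, also from \cite{PLV}, of
trapping $\M$ between a ring and its field of fractions.
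That the SAF invariant vanishes exactly when $U$ is isotropic is attributed
to Levitt; see \cite[proposition 2]{DySk}. Lemmas \ref{lemma:Tiling} and
\ref{lemma:Gaps} are the classical first-return construction
\cite[section 4]{Viana}. Our contribution is the way these facts are
combined, and chiefly the argument of section \ref{section:Dichotomy}.

The paper is arranged as follows. In section \ref{section:Drift} we express
the drift as a matrix. In section \ref{section:Renormalizable} we prove
theorem \ref{theorem:Main}, primitivity included. Section
\ref{section:Examples} contains examples, and is not needed for the proof.

\section{The drift as a skew-symmetric matrix}\label{section:Drift}

In this section $E$ is an arbitrary IET.
Let $\pi(i)$ be the position of $\Omega_i$ after the exchange. Then
\[
\tau_i=\sum_{\pi(j)<\pi(i)}\Lambda_j-\sum_{j<i}\Lambda_j,
\qquad\text{that is,}\qquad \tau=\Delta\Lambda.
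\]
Here $\Delta$ is skew-symmetric: $\Delta_{ij}=-\Delta_{ji}=1$ if $i<j$ and
$\pi(i)>\pi(j)$, and the other entries are zero.

Let $\nu$ be a column vector whose $n$ entries form a basis of $\M$; they are
linearly independent over $\Q$. We have $\Lambda=A\nu$ for an integer
$N\times n$ matrix $A$, which has rank $n$ because the lengths generate $\M$.
Since $\tau=\Delta A\nu$, the vectors $v_i$ are the rows of $\Delta A$. Hence
\begin{equation}\label{eq:C}
\Dr=(\Delta A)\T\Lambda=C\nu,\qquad\text{where}\qquad C=A\T\Delta\T A.
\end{equation}
The {\it drift matrix\/} $C$ is an integer skew-symmetric $n\times n$ matrix.
We define
\[
t:\Q^N\to\R,\quad t(u)=\tau\T u,\qquad\qquad U=A\,\Q^n\subset\Q^N,
\]
so that $\dim U=n$. Dimensions are taken over $\Q$.

\begin{lemma}\label{lemma:Even}
The dimension of $t(U)$ is even. It is zero if and only if $\Dr=0$.
\end{lemma}

\begin{proof}
For $y\in\Q^n$ we have $t(Ay)=\nu\T Cy$. The entries of $\nu$ being
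independent, $\dim t(U)=\rank C$, and a skew-symmetric matrix has even rank.
By the same independence, $\Dr=C\nu$ vanishes only when $C$ does.
\end{proof}

\section{Renormalizable maps}\label{section:Renormalizable}

From now on $E$ is as in theorem \ref{theorem:Main}. Lebesgue measure is
invariant, so by uniqueness it is ergodic. We make no other use of unique
ergodicity. In particular no $\tau_j$ is zero, since otherwise half of
$\Omega_j$ would be an invariant set.

\subsection{Tilings and the incidence matrix}

\begin{lemma}\label{lemma:Tiling}
Let an interval $J$ be partitioned into finitely many intervals $J_k$, such
that the points of $J_k$ have a common return word to $J$, of length $r_k$.
Then the sets $E^mJ_k$, $0\leq m<r_k$, form a partition of $\Omega$, and each
is a translate of the corresponding $J_k$.
\end{lemma}

\begin{proof}
They are translates because the return word is constant on $J_k$. They are
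disjoint because $E$ is injective and $r_k$ is the first return time.
Their union is mapped into itself, so it has full measure. Its complement is
a finite union of half-open intervals of measure zero, hence empty.
\end{proof}

The next lemma serves only to establish primitivity.

\begin{lemma}\label{lemma:Gaps}
Every sufficiently long word which occurs in a code contains all $N$ symbols.
\end{lemma}

\begin{proof}
Fix an atom $J$. For each left endpoint $d$ of an atom, cut $J$ at the first
of the points $E^{-1}d,E^{-2}d,\ldots$ to lie in $J$, if there is one.
Let $J'$ be one of the resulting intervals, and let $r\geq1$ be the least
integer for which $E^rJ'$ meets $J$; it exists because $E$ preserves measure.

For $0\leq m\leq r$, the set $E^mJ'$ is a translate of $J'$ lying in a single
atom. This is clear for $m=0$. If it holds for $m-1$, then $E^mJ'$ is a
translate of $J'$. Were some $d$ interior to it, $E^{-m}d$ would be a cut
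interior to $J'$, because $EJ',\ldots,E^{m-1}J'$ miss $J$. This is impossible.

Thus $E^rJ'\subset J$, and the return word is constant on $J'$.
By lemma \ref{lemma:Tiling}, every point of $\Omega$ enters $J$ within a
bounded time.
\end{proof}

\begin{proposition}\label{proposition:Matrix}
The matrix $M$ is primitive, and
\begin{equation}\label{eq:Two}
M\Lambda=\beta\Lambda,\qquad\qquad t(Mu)=\rho\,t(u)\quad u\in\Q^N.
\end{equation}
\end{proposition}

\begin{proof}
Apply lemma \ref{lemma:Tiling} to the partition of $I$ into the intervals
$h(\Omega_j)$. Among the tiles which make up $\Omega_i$, exactly $M_{ij}$
come from $h(\Omega_j)$, and these have length $\rho\Lambda_j$.
So $\Lambda=\rho M\Lambda$.

The two sides of (\ref{eq:Scaling}) are $h(x)+\sum_iM_{ij}\tau_i$ and
$h(x)+\rho\tau_j$. This gives the second relation for each vector $e_j$ of
the standard basis, hence for all $u$.

Since $t(M^ke_j)=\rho^k\tau_j$ and $\tau_j\neq0$, the non-negative integer
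vectors $M^ke_j$, $k\geq0$, are distinct. Therefore the sum of their entries,
which is $|\sigma^k(j)|$, tends to infinity. By (\ref{eq:Scaling}), the code
of $h(x)$ is the image under $\sigma$ of the code of $x$, so $\sigma^k(j)$
begins the code of $h^k(x)$ for $x\in\Omega_j$. By lemma \ref{lemma:Gaps},
all entries of $M^k$ are positive for large $k$.
\end{proof}

\subsection{The field of the scaling ratio}\label{section:Field}

We use the Perron--Frobenius theorem in the following form
\cite[chapter 1]{Seneta}: {\it if a primitive matrix has an eigenvector with
positive entries, then the corresponding eigenvalue is simple, and exceeds
the modulus of every other eigenvalue.} Thus $\beta$ is the largest
eigenvalue of $M$.

The second relation in (\ref{eq:Two}) reads $\tau\T M=\rho\,\tau\T$, so $\rho$
is also an eigenvalue of the integer matrix $M$. Hence $\beta$ and $\rho$ are
algebraic integers. Multiplying the characteristic equation for $\rho$ by
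$\beta^{N-1}$ shows that $\rho\in\Z[\beta]$. As $\rho\beta=1$, it is a unit
of this ring.

Let $K=\Q(\rho)=\Q(\beta)$. Because $\beta$ is simple, $\Lambda$ is the only
solution of the linear system $Mz=\beta z$, $\sum_iz_i=1$. The coefficients
lie in $K$, and so $\Lambda\in K^N$. On the other hand
$1=\sum_i\Lambda_i\in\M$, and $\beta\M\subset\M$ by (\ref{eq:Two}). Therefore
\[
\Z[\beta]\subset\M\subset K.
\]
It follows that the lengths generate $K$, and that $n=\dim K$, the degree of
$\rho$. Since $\M$ has $N$ generators, $n\leq N$.

\subsection{The two cases for the drift}\label{section:Dichotomy}

The map $t$ takes its values in $K$. If $W$ is a subspace of $\Q^N$ with
$MW\subset W$, then $t(W)$ is stable under multiplication by $\rho$, by
(\ref{eq:Two}). So it is an ideal of the field $K=\Q[\rho]$:
\begin{equation}\label{eq:Ideal}
t(W)=0\qquad\text{or}\qquad t(W)=K.
\end{equation}
We apply this twice. For $W=\Q^N$, since $\tau\neq0$, we find that $t$ is onto
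$K$, so its kernel has dimension $N-n$.

The subspace $U$ is invariant as well. Indeed $\beta\nu=P\nu$ for some integer
matrix $P$. Then $MA\nu=\beta A\nu=AP\nu$, whence $MA=AP$.
Now lemma \ref{lemma:Even} decides between the alternatives in
(\ref{eq:Ideal}).
\begin{enumerate}
\item If $\Dr\neq0$, then $t(U)=K$, and $n=\dim t(U)$ is even.
\item If $\Dr=0$, then $U\subset\ker t$, and $n\leq N-n$.
\end{enumerate}
This completes the proof of theorem \ref{theorem:Main}. \hfill$\square$

\medskip\noindent{\bf Remark.}
In both bounds, $N$ may be replaced by $\rank\Delta$. Indeed the $\tau_i$ span
$K$, so $\Delta A$ has rank $n$. Hence $n\leq\rank\Delta$ and
$U\cap\ker\Delta=0$. Also $\ker\Delta\subset\ker t$, because
$t(u)=-\Lambda\T\Delta u$. If $\Dr=0$, then $\ker t$ contains
$U\oplus\ker\Delta$, which gives $2n\leq\rank\Delta$.

\section{Examples}\label{section:Examples}

\subsection{A map with drift}

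The quartic map of \cite[section 4.1]{PLV} has permutation $(4213)$, and its
scaling ratio is the smallest root of $x^4-7x^3+13x^2-7x+1$.
In the basis $1,\rho,\rho^2,\rho^3$ we find
\[
A=\begin{pmatrix}0&1&0&0\\1&-4&1&0\\1&-4&5&-1\\-1&7&-6&1\end{pmatrix},
\qquad
C=\begin{pmatrix}0&1&-4&1\\-1&0&16&-4\\4&-16&0&1\\-1&4&-1&0\end{pmatrix}.
\]
Here $\det C=1$. As (\ref{eq:Ideal}) requires, the drift matrix, being
non-zero, is non-singular.

\subsection{Maps without drift}

The map $E_2^*$ of \cite[section 4.3]{PLV} has $N=7$, $n=3$ and $C=0$. The
three-dimensional space $U$ lies in the four-dimensional kernel of $t$.

Equality can occur in $(ii)$. The double heptagon, a surface of genus three
with one singularity, carries a pseudo-Anosov map with zero SAF invariant
\cite[theorem 2]{AS}. Some power of it fixes a separatrix, and so arises from
a renormalizable IET with six atoms, by Veech's construction
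(\cite{Veech}; see \cite[theorem 3]{DoS}). The field $\Q(\rho)$ contains
$\Q(\rho+\rho^{-1})$, which is the trace field of the surface
\cite[appendix]{KS} and is cubic. Hence $2n=N=6$. The strict inequality
printed in \cite[proposition 8]{PLV} should therefore be read as the weak one
of theorem 1 there.

\subsection{The role of the return words}

The existence of the substitution is part of the hypothesis of theorem
\ref{theorem:Main}. It would not be enough to ask that the induced map be a
scaled copy of $E$.

To see this, let $\rho=(3-\sqrt5)/2$ and let $R(x)=x+\rho\pmod 1$. This
rotation is renormalizable, with $h(x)=\rho x$, $\sigma(1)=112$ and
$\sigma(2)=12$. Choose a transcendental $\ell\in(1-\rho,1)$, and let $F$ be the
map induced by $R$ on $[0,\ell)$. It is a uniquely ergodic exchange of three
intervals, with discontinuities at $\ell-\rho$ and $1-\rho$.
The maps $F$, $R$ and $hRh^{-1}$ all induce the same map on $[0,\rho\ell)$,
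namely $hFh^{-1}$. So $F$ induces a scaled copy of itself. Yet, once the total
length is normalized to one, its first atom has the transcendental length
$1-\rho/\ell$.

\end{document}
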